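\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\seq}{\subseteq}
\newcommand{\defi}[1]{\emph{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[Polyhedra with small slacks]{Enumerating vertices and rays of polyhedra with small slacks in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

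\begin{abstract}
The vertices of a 0/1-polytope can be listed with polynomial delay.
The known algorithms rely on the polytope being bounded and on the alphabet having two letters, and Merino and M\"utze asked whether their theory extends to larger alphabets.
We give a deterministic algorithm that needs neither assumption.
It lists all vertices and extreme directions of a polyhedron, and it finds each new one in time $M^{\cO(\Delta^6\log^6 M)}$ times a polynomial in the input size.
Here $M$ is the number of inequalities plus the number of objects found so far, and $\Delta$ is a given bound on the ratio between nonzero slacks in some realization of the same combinatorial type.

For every constant or polylogarithmic~$k$, this yields output-quasi-polynomial algorithms for listing the vertices and extreme directions of $\{x\geq 0\mid Ax=b\}$ when they lie in $\{0,\ldots,k\}^n$; the neighbors of a vertex of an integral polytope $\{x\in[0,k]^n\mid Ax=b\}$; the facets of a lattice polytope of facet width~$k$; and the nonnegative circuits of a matrix with subdeterminants at most~$k$.
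To our knowledge, the first three results are new even for $k=1$.
By contrast, listing only the vertices of an unbounded 0/1-polyhedron is NP-hard.

We also show that the black-box reduction from generation to linear optimization does not extend.
With polynomially many objects to list, it needs $2^{\Omega(n)}$ oracle calls for unbounded 0/1-polyhedra, and $n^{\Theta(\log n)}$ calls for polytopes over three letters.
\end{abstract}

\maketitle

\section{Introduction}

A polyhedron can be described by linear inequalities, or by its vertices and extreme directions.
Computing the second description from the first is the \defi{vertex enumeration problem}.
Equivalent tasks are to list the extreme rays of a cone, or the facets of the convex hull of a point set.
The output can be exponentially larger than the input, so the running time is measured in terms of both.
No algorithm is known that is polynomial, or even quasi-polynomial, in this measure, and the classical methods are known to fail on degenerate inputs; see~\cite{ABS97,KP03}.

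One case is very well understood.
Bussieck and L\"ubbecke~\cite{BL98} listed the vertices of a bounded 0/1-polytope with polynomial delay.
Merino and M\"utze~\cite{MM24} did so along a Hamilton path of the skeleton, with $\cO(\log n)$ calls to a linear optimization oracle per vertex.
Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze~\cite{FHMMM26} lowered this to an amortized constant.
All three algorithms fix coordinates one at a time, and they succeed because every feasible prefix extends to a vertex.

This property is lost once there is a third letter or an unbounded direction.
The first open question in~\cite{MM24} asks what happens for larger alphabets.
For unbounded polyhedra, it is NP-hard to decide whether a list of vertices misses one~\cite{KBBEG08}, even for polyhedra $\{x\geq 0\mid Ax=b\}$ whose vertices are 0/1-vectors~\cite{BEGT11}.
These hardness results do not apply when the extreme directions are part of the output.

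\subsection{Our contribution}

We show that vertices and extreme directions together can be listed in quasi-polynomial time whenever the nonzero slacks are of comparable size.
There is no restriction on the dimension, on the degeneracy, or on the structure of the constraint matrix.
Table~\ref{tab:appl} lists the main consequences.
We complement this with unconditional lower bounds, which show that no such algorithm can work through an optimization oracle alone.

\begin{table}[h]
\caption{Problems solved in output-quasi-polynomial time for constant or polylogarithmic~$k$.}
\label{tab:appl}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|p{41mm}|p{80mm}|l|}
\hline
\textbf{Objects} & \textbf{Assumption} & \textbf{Ref.} \\ \hline
vertices and extreme directions & $P=\{x\geq 0\mid Ax=b\}$, and the objects lie in $\{0,\ldots,k\}^n$ & Cor.~\ref{cor:lattice} \\ \hline
neighbors of a vertex & $P=\{x\in[0,k]^n\mid Ax=b\}$ is integral & Cor.~\ref{cor:neighbors} \\ \hline
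facets of $\conv(X)$ & slacks lie in $\{0,\ldots,k\}$, e.g., 2-level polytopes & Cor.~\ref{cor:facets} \\ \hline
nonnegative circuits of $A$ & circuit imbalance or subdeterminants at most $k$ & Cor.~\ref{cor:circuits} \\ \hline
\end{tabular}
\end{table}

\subsection{Encoding polyhedra by slack vectors}
\label{sec:encoding}

A \defi{slack cone} is a set $C=L\cap\R^E_{\geq 0}$, where $E$ is a finite set of coordinates and $L$ is a linear subspace of~$\R^E$.
Let $P=\{x\in\R^n\mid Ax\leq b\}$ be a nonempty polyhedron that contains no line, given by $m$ inequalities.
We encode it by the slack cone
\[ C(P):=\{(bx_0-Ax,\,x_0)\mid x\in\R^n,\ x_0\in\R\}\cap\R^{m+1}_{\geq 0}. \]
The extreme rays of~$C(P)$ with $x_0>0$ correspond to the vertices of~$P$, and those with $x_0=0$ to its extreme directions.

A vector is \defi{$\Delta$-balanced} if all its nonzero entries lie in $[1,\Delta]$.
A slack cone is \defi{$\Delta$-balanced} if it is generated by finitely many such vectors.
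The \defi{imbalance} of a slack cone is the smallest integer $\Delta\geq 1$ such that its face lattice is isomorphic to that of a $\Delta$-balanced slack cone.
The imbalance of~$P$ is that of~$C(P)$.
For example, a polytope whose vertices have integer slacks at most~$k$ in all inequalities has imbalance at most~$k$, and so does every polytope of the same combinatorial type.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm with the following guarantee.
It is given an integer~$\Delta$ and a nonempty rational polyhedron~$P$ without lines and of imbalance at most~$\Delta$, described by $m$ inequalities of total encoding length~$\sigma$.
It lists all vertices and extreme directions of~$P$, each exactly once, and then stops.
After $N$ outputs, the time until the next output or until termination is
\[ \poly(\sigma)\cdot M^{\cO(\Delta^6\log^6 M)},\qquad\text{where } M:=m+N+2. \]
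The space used is polynomial in $\sigma$ and~$N$.
\end{theorem}

\subsection{The basic algorithm}

The core task is to decide whether a list~$V$ of known rays is \defi{complete}, i.e., whether it generates the cone.
An instance of this problem can be made smaller in two ways.
We can pass to the face where some coordinates vanish, which removes vectors from~$V$.
We can also project away all coordinates used by some vectors of~$V$, which generalizes passing to a vertex figure.
Both operations preserve completeness.
However, either one may turn an incomplete instance into a complete one, and thereby hide the missing rays.

Our main structural result, Theorem~\ref{thm:criterion}, says that missing rays cannot be hidden in too many ways at once.
Take $\cO(\Delta^6\log^2 M)$ faces and equally many projections that overlap little.
If all of them are complete, then so is the instance.
The algorithm chooses these subinstances so that each is noticeably smaller, and it recurses on them.

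The algorithm has the following features:
\begin{itemize}[leftmargin=4ex]
\item It chooses its subinstances from the zero patterns of the known rays. Linear algebra and linear programming are the only other tools.
\item It never needs the balanced realization, and the numbers in the input may be arbitrarily large.
\item It is incremental: the time bound depends on the number of objects found so far.
\end{itemize}
It also has limitations:
\begin{itemize}[leftmargin=4ex]
\item The bound is quasi-polynomial only for polylogarithmic~$\Delta$. We do not obtain a quasi-polynomial algorithm for all polyhedra.
\item The bound on the imbalance is a promise, like the 0/1-assumption in~\cite{BL98,MM24}. If it is violated, then all outputs are still correct, but some may be missing.
\item The listing is not a Gray code, and the constants are too large for practical use.
\end{itemize}

\subsection{Limits of the reduction to optimization}

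A \defi{linear optimization oracle} for a polyhedron~$P$ receives a vector~$w$.
It returns a vertex that minimizes $w\cdot x$ over~$P$, or an extreme direction~$r$ with $w\cdot r<0$.
For 0/1-polytopes this is all the access that is needed~\cite{MM24}.
The next theorem shows that both boundedness and the binary alphabet are essential for this.

\begin{theorem}
\label{thm:oracle}
Consider a deterministic algorithm that lists the vertices and extreme directions of a polyhedron in~$\R^n$ given by a linear optimization oracle.
Each of the following statements holds for infinitely many~$n$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item If the algorithm is correct whenever these objects are 0/1-vectors, then it makes at least $2^{(n-3)/2}$ oracle calls on an input with $\cO(n)$ such objects.
\item If the algorithm is correct for all polytopes with vertices in $\{0,1,2\}^n$, then it makes at least $n^{(\log_2 n)/4}$ oracle calls on such a polytope with at most $n^{3/2}$ vertices.
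\end{enumerate}
\end{theorem}

Part~(ii) gives a negative answer to the algorithmic side of the question of Merino and M\"utze.
Its exponent is optimal up to a constant factor (Remark~\ref{rem:bsv}).

\subsection{Related work}

Output-polynomial algorithms are known for simple and simplicial polytopes~\cite{AF92,BFM98}, for network polyhedra~\cite{Pro94}, for covering polyhedra of totally unimodular 0/1-matrices~\cite{EM17}, and for polytopes of bounded branch-width~\cite{RS14}.
For integral set covering polyhedra, the vertices are the minimal transversals of a hypergraph, so the quasi-polynomial algorithm of Fredman and Khachiyan~\cite{FK96} applies.
Their algorithm is the closest ancestor of ours.
It also shrinks two dual descriptions alternately, by branching on frequent variables.
Our step~C3 is of this kind, and Theorem~\ref{thm:criterion} handles the case in which nothing is frequent.

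For \emph{bounded} polytopes with vertices in $\{0,\ldots,k\}^n$, a quasi-polynomial algorithm follows easily from a lattice point bound of Bhargava, Saraf and Volkovich~\cite{BSV20}; see Remark~\ref{rem:bsv}.
This approach fails for cones, as the orthant has $n$ extreme rays and contains all $2^n$ binary vectors.
Extreme directions, neighbors of a vertex, and facets are all extreme rays of cones.

We use three standard techniques.
The sampling in Section~\ref{sec:criterion} is a form of Maurey's empirical method.
Lemma~\ref{lem:packing} is greedy packing with an exponential potential, as in~\cite{You95}.
The lower bounds use hiding sets in the sense of Kaibel and Weltge~\cite{KW15}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:minors} introduces instances and their minors.
The completeness criterion is proved in Section~\ref{sec:criterion}.
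Section~\ref{sec:algo} turns it into an algorithm and proves Theorem~\ref{thm:main}.
The entries of Table~\ref{tab:appl} are derived in Section~\ref{sec:appl}, and Theorem~\ref{thm:oracle} is proved in Section~\ref{sec:oracle}.
Section~\ref{sec:open} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

We write $[t]:=\{1,\ldots,t\}$, and $\log$ denotes the binary logarithm.
The support of a vector~$x$ is $\supp(x)$, and for a family~$S$ of vectors, $\supp(S)$ is the union of their supports.
We set $\cone(\emptyset):=\{0\}$.

Let $C=L\cap\R^E_{\geq 0}$ be a slack cone.
We use two standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=11mm]
\item A nonzero vector $u\in C$ spans an extreme ray if and only if its support is inclusion-minimal among the nonzero vectors of~$C$.
In this case, every $d\in L$ with $\supp(d)\seq\supp(u)$ is a multiple of~$u$.
\item (Farkas' lemma) If a linear function~$f$ is nonnegative on~$C$, then there is a vector $c\in\R^E_{\geq 0}$ with $f(x)=c\cdot x$ for all $x\in L$.
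\end{enumerate}

We also need Chernoff bounds for weighted sums of Poisson variables.
Let $Y=\sum_u a_uN_u$, where the $N_u$ are independent Poisson variables and $0\leq a_u\leq a$, and let $\nu:=\mathbb{E}Y$.
By convexity, $\mathbb{E}e^{\theta Y/a}\leq\exp((e^\theta-1)\nu/a)$ for all real~$\theta$.
The usual calculation therefore gives
\begin{align}
\Pr[\,|Y-\nu|>\eta\nu\,]&\leq 2\exp(-\eta^2\nu/(3a)) && \text{for } 0<\eta<1, \label{eq:chernoff1}\\
\Pr[\,Y\geq r\,]&\leq 2^{-r/a} && \text{for } r\geq 6\nu. \label{eq:chernoff2}
\end{align}

\section{Instances and their minors}
\label{sec:minors}

An \defi{instance} $\cI=(E,C,V)$ consists of a slack cone $C=L\cap\R^E_{\geq 0}$ and a finite indexed family~$V$ of vectors in~$C$, called its \defi{members}.
We always write $Q:=\cone(V)$.
The instance is \defi{complete} if $Q=C$.

For $I\seq E$, the \defi{restriction} $\cI-I$ keeps those vectors of~$C$ and those members that vanish on~$I$, and it deletes the coordinates in~$I$.

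For $S\seq V$, the \defi{contraction} $\cI/S$ deletes the coordinates in $\supp(S)$ from all vectors of~$C$ and from all members.
If $\pi$ denotes this projection, then $\pi(C)$ is the nonnegative part of~$\pi(L)$, so it is again a slack cone.
Indeed, if $x\in L$ and $\pi(x)\geq 0$, then adding a large multiple of $\sum_{u\in S}u$ moves $x$ into~$C$ without changing~$\pi(x)$.

A \defi{minor} is the result of a sequence of restrictions and contractions.
We write $\cI-i$ and $\cI/u$ for singletons.
Two restrictions commute, two contractions commute, and $(\cI-I)/S=(\cI/S)-I$ if $I\cap\supp(S)=\emptyset$.

An instance is \defi{$\Delta$-balanced} if its cone and all its members are $\Delta$-balanced.
Two instances with the same coordinates and the same index set for the members are \defi{equivalent} if their cones have the same family of supports and corresponding members have the same support.
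An instance is \defi{$\Delta$-admissible} if it is equivalent to a $\Delta$-balanced one.

\begin{lemma}
\label{lem:minors}
The following hold.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item Every minor of a complete instance is complete.
\item Equivalent instances are both complete or both incomplete, and their corresponding minors are equivalent.
\item Being $\Delta$-balanced and being $\Delta$-admissible are preserved under taking minors and under deleting members.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some nonnegative vectors generate~$C$.
Then those that vanish on~$I$ generate $\{x\in C\mid x_I=0\}$, and their projections generate~$\pi(C)$.
This proves~(i).
By~(F1), an instance is complete if and only if every minimal nonempty support of~$C$ is the support of a member.
Moreover, the supports in a minor are determined by the supports in the instance.
This proves~(ii).
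Finally, deleting coordinates from a $\Delta$-balanced vector leaves it $\Delta$-balanced.
Together with the first observation and~(ii), this proves~(iii).
\end{proof}

The next lemma will provide the base cases of the recursion.

\begin{lemma}
\label{lem:pulling}
Suppose that every member of~$\cI$ spans an extreme ray of~$C$.
Then each of the following conditions implies that $\cI$ is complete.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item There is a member~$u$ such that $\cI-i$ is complete for all $i\in\supp(u)$.
\item There is a coordinate $i\in\supp(V)$ such that $\cI/u$ is complete for all members~$u$ with $u_i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), let $x\in C$, and let $\theta\geq 0$ be maximal with $x-\theta u\geq 0$.
Then $x-\theta u$ vanishes at some $i\in\supp(u)$, so it lies in~$Q$.
Hence $x\in Q$.

For~(ii), suppose that $x\in C\setminus Q$.
Choose a linear function~$g$ that is nonnegative on~$Q$ and has $g(x)<0$.
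Let $u$ minimize $\theta:=g(u)/u_i$ over the members with $u_i>0$, and put $h(z):=g(z)-\theta z_i$.
Then $h$ is nonnegative on~$Q$, and $h(u)=0$ and $h(x)<0$.
As $\cI/u$ is complete, some $q\in Q$ agrees with~$x$ outside $\supp(u)$.
By~(F1), $x-q$ is a multiple of~$u$.
Thus $h(x)=h(q)\geq 0$, a contradiction.
\end{proof}

\section{A criterion for completeness}
\label{sec:criterion}

For integers $\Delta\geq 1$ and $M\geq 2$ we define
\begin{equation}
\label{eq:param}
\rho:=\lceil\log M\rceil+6\qquad\text{and}\qquad t:=10^4\Delta^6\rho^2.
\end{equation}
Sets $I_1,\ldots,I_t\seq E$ and $S_1,\ldots,S_t\seq V$ form a \defi{spread system} if the following conditions hold:
\begin{enumerate}[label=(s\arabic*),leftmargin=11mm]
\item for every member~$u$, there are at most $\rho$ indices~$k$ with $\supp(u)\cap I_k\neq\emptyset$;
\item for every coordinate~$j$, there are at most $\rho$ pairs $(\ell,u)$ with $u\in S_\ell$ and $u_j>0$;
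\item $I_k\cap\supp(S_\ell)=\emptyset$ for all $k,\ell\in[t]$.
\end{enumerate}

\begin{theorem}
\label{thm:criterion}
Let $\cI=(E,C,V)$ be a $\Delta$-admissible instance with $|E|,|V|\leq M$, and let $I_1,\ldots,I_t$, $S_1,\ldots,S_t$ be a spread system.
If all restrictions $\cI-I_k$ and all contractions $\cI/S_\ell$ are complete, then $\cI$ is complete.
\end{theorem}

Note that the number of extreme rays of~$C$ does not appear in the statement, and it may be exponential in~$M$.

The idea of the proof is as follows.
The complete minors force every missing generator to lie very close to~$Q$.
We take one, called~$v$, that is farthest from~$Q$, and we sample members from a representation of a nearby point of~$Q$.
The sample approximates~$v$ on its support and touches few other coordinates.
Subtracting most of~$v$ from it gives a point of~$C$, and the untouched coordinates give a valid inequality for~$Q$.
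This point violates this inequality by more than the choice of~$v$ allows.

\begin{proof}
By Lemma~\ref{lem:minors}~(ii), we may assume that $\cI$ is $\Delta$-balanced.
Suppose for a contradiction that it is incomplete.

\medskip\noindent
\emph{Step 1: Reduction to single coordinates.}
Choose an inclusion-maximal set $J\seq I_1\cup\cdots\cup I_t$ such that $\cI-J$ is incomplete.
By Lemma~\ref{lem:minors}~(i), $J$ contains no~$I_k$, so we can pick $i_k\in I_k\setminus J$ for every $k\in[t]$.
By~(s3), all vectors of the sets~$S_\ell$ survive in $\cI-J$, and $(\cI-J)/S_\ell=(\cI/S_\ell)-J$ is complete.
We replace $\cI$ by $\cI-J$.
The maximality of~$J$ now gives
\begin{equation}
\label{eq:core}
x\in C\text{ and }x_{i_k}=0\text{ for some }k\in[t]\quad\Longrightarrow\quad x\in Q.
\end{equation}
Put $y^\ell:=\sum_{u\in S_\ell}u$ and $y:=\sum_{\ell\in[t]} y^\ell\in Q$.
By~(s2) and~(s3), we have $y_j\leq\rho\Delta$ for all~$j$, and $y_{i_k}=0$ for all~$k$.

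\medskip\noindent
\emph{Step 2: Balanced vectors of $C$ are close to~$Q$.}
We claim that every $\Delta$-balanced vector $w\in C$ satisfies
\begin{equation}
\label{eq:close}
w+(\Delta^2/t)\,y\in Q.
\end{equation}
Fix $\ell\in[t]$ and write $i:=i_1$.
As $\cI/S_\ell$ is complete, there are coefficients $\alpha_u\geq 0$ such that $\sum_{u\in V}\alpha_uu$ agrees with~$w$ outside $\supp(y^\ell)$, in particular at~$i$.
Let $p:=\sum_{u:\,u_i>0}\alpha_uu\in Q$.
Then $p_i=w_i$.
All nonzero entries of members are at least~1, so the coefficients in~$p$ sum to at most $w_i\leq\Delta$.
Hence all entries of~$p$ are at most~$\Delta^2$.

The vector $w+\Delta^2y^\ell-p\in L$ is therefore nonnegative on $\supp(y^\ell)$, where $y^\ell$ is at least~1.
It is also nonnegative elsewhere, since there $p_j\leq w_j$.
It vanishes at~$i$, so it lies in~$Q$ by~\eqref{eq:core}.
Thus $w+\Delta^2y^\ell\in Q$, and averaging over~$\ell$ proves~\eqref{eq:close}.

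\medskip\noindent
\emph{Step 3: A farthest generator.}
Let $W$ be a finite set of $\Delta$-balanced vectors that generates~$C$.
Let $\lambda\geq 0$ be minimal such that $w+\lambda y\in Q$ for all $w\in W$.
Since $Q\neq C$, and by~\eqref{eq:close}, we have $0<\lambda\leq\Delta^2/t$.
Consequently,
\begin{equation}
\label{eq:beta}
\lambda y_j\leq\beta:=\frac{\rho\Delta^3}{t}=\frac{1}{10^4\Delta^3\rho}\qquad\text{for all } j\in E.
\end{equation}
Every linear function~$h$ that is nonnegative on~$Q$ satisfies
\begin{equation}
\label{eq:extremal}
h(x)+\lambda\,h(y)\,x_{i_k}\geq 0\qquad\text{for all } x\in C\text{ and } k\in[t].
\end{equation}
It suffices to check this for $x=w\in W$.
If $w\in Q$, then both terms are nonnegative.
Otherwise $w_{i_k}\geq 1$ by~\eqref{eq:core}, so the left-hand side is at least $h(w+\lambda y)\geq 0$.

The cone~$Q$ is defined by finitely many homogeneous linear inequalities.
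By the minimality of~$\lambda$, there is a vector $v\in W$ such that one of these inequalities is tight at $v+\lambda y$ and strict at~$y$.
After scaling, we obtain a linear function~$g$ with
\[ g\geq 0\text{ on }Q,\qquad g(y)=1,\qquad g(v)=-\lambda. \]
In particular $v\notin Q$, so $i_k\in\supp(v)$ for all~$k$.
Write
\[ q:=v+\lambda y=\sum_{u\in U}\mu_uu,\qquad\text{where } U\seq V\text{ and }\mu_u>0. \]
From $g(q)=0$ we get $g(u)=0$ for all $u\in U$.

By~\eqref{eq:extremal} with $h=g$ and by~(F2), there are vectors $c^1,\ldots,c^t\in\R^E_{\geq 0}$ with
\begin{equation}
\label{eq:ck}
c^k\cdot x=g(x)+\lambda x_{i_k}\qquad\text{for all } x\in L.
\end{equation}
Their average $c:=\frac1t\sum_k c^k$ satisfies
\begin{equation}
\label{eq:c}
c\cdot y=1\qquad\text{and}\qquad c\cdot v\leq\lambda\Delta.
\end{equation}
For $u\in U$ we have $c^k\cdot u=\lambda u_{i_k}$.
Both $c^k$ and~$u$ are nonnegative, so (s1) implies that
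\begin{equation}
\label{eq:local}
\text{for every } u\in U,\text{ at most $\rho$ indices $k$ satisfy }\supp(c^k)\cap\supp(u)\neq\emptyset.
\end{equation}

\medskip\noindent
\emph{Step 4: Sampling.}
Put $\eta:=1/(16\Delta)$ and $s:=3\Delta\rho/\eta^2=768\Delta^3\rho$.
Note that $\beta\leq\eta$ and $s\beta\leq 1/12$.
Let $N_u$, $u\in U$, be independent Poisson variables with means~$s\mu_u$, and define
\[ X:=\frac1s\sum_{u\in U}N_uu,\qquad Z:=E\setminus\supp(v),\qquad H:=Z\cap\supp(X). \]
For a member~$w$ with $g(w)>0$, equation~\eqref{eq:ck} gives $c^k\cdot w\geq g(w)>0$.
For such a member we can thus define probability measures on~$E$ by
\[ f^w_k(T):=\frac{1}{c^k\cdot w}\sum_{j\in T}c^k_jw_j\qquad\text{for } T\seq E\text{ and }k\in[t]. \]
We claim that with positive probability, both of the following hold:
\begin{enumerate}[label=(\alph*),leftmargin=9mm]
\item $|X_j-q_j|\leq\eta q_j$ for all $j\in\supp(v)$;
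\item $\sum_k f^w_k(H)\leq t/2$ for all $w\in V$ with $g(w)>0$.
\end{enumerate}

For $j\in\supp(v)$, the sum $sX_j$ has weights at most~$\Delta$ and mean $sq_j\geq sv_j\geq s$.
By~\eqref{eq:chernoff1}, condition~(a) fails at~$j$ with probability at most $2e^{-\rho}$.

For~(b), fix~$w$ and put $a_u:=\sum_k f^w_k(Z\cap\supp(u))$ for $u\in U$.
By~\eqref{eq:local} we have $a_u\leq\rho$.
The set~$H$ is the union of the sets $Z\cap\supp(u)$ with $N_u\geq 1$, so
\[ \sum_k f^w_k(H)\leq Y:=\sum_{u\in U}a_uN_u. \]
For $j\in Z$ we have $\sum_{u\in U:\,u_j>0}\mu_u\leq q_j=\lambda y_j\leq\beta$, again because nonzero entries are at least~1.
It follows that
\[ \mathbb{E}Y=s\sum_{k\in[t]}\sum_{j\in Z}f^w_k(\{j\})\sum_{u\in U:\,u_j>0}\mu_u\leq st\beta\leq t/12. \]
By~\eqref{eq:chernoff2}, condition~(b) fails at~$w$ with probability at most $2^{-t/(2\rho)}\leq 2^{-\rho}$.

The total failure probability is at most $3M2^{-\rho}<1$, which proves the claim.
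We fix an outcome that satisfies (a) and~(b).

\medskip\noindent
\emph{Step 5: The contradiction.}
Let $c'$ be obtained from~$c$ by setting the entries in~$H$ to zero.
Define
\[ z:=X-(1-\eta)v\qquad\text{and}\qquad h(x):=c'\cdot x-\tfrac12\,g(x). \]

We first show that $z\in C$.
Clearly $z\in L$, and $z_j=X_j\geq 0$ for $j\in Z$.
For $j\in\supp(v)$, we have $v_j\leq q_j\leq(1+\beta)v_j$ by~\eqref{eq:beta} and $v_j\geq 1$.
Hence (a) gives
\begin{equation}
\label{eq:z}
0\leq z_j\leq\big((1+\eta)(1+\beta)-(1-\eta)\big)v_j\leq 4\eta v_j\qquad\text{for } j\in\supp(v).
\end{equation}

Next we show that $h$ is nonnegative on~$Q$.
Let $w\in V$.
If $g(w)=0$, then $h(w)=c'\cdot w\geq 0$.
Otherwise (b) gives
\[ c'\cdot w=\frac1t\sum_{k\in[t]}\big(1-f^w_k(H)\big)\,c^k\cdot w\geq\frac{g(w)}{t}\sum_{k\in[t]}\big(1-f^w_k(H)\big)\geq\frac{g(w)}{2}. \]

We may therefore apply~\eqref{eq:extremal} to $h$ and~$z$, and it remains to estimate the terms.
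The vector~$c'$ vanishes on~$H$, and $z$ vanishes on $Z\setminus H$.
Only the coordinates in $\supp(v)$ contribute to $c'\cdot z$, so \eqref{eq:z} and~\eqref{eq:c} give $c'\cdot z\leq 4\eta\,c\cdot v\leq 4\eta\Delta\lambda=\lambda/4$.
As $g(X)=0$, we have $g(z)=(1-\eta)\lambda\geq 15\lambda/16$.
Furthermore, $0\leq h(y)\leq c\cdot y-1/2=1/2$ and $z_{i_1}\leq 4\eta\Delta=1/4$.
Altogether,
\[ 0\leq h(z)+\lambda\,h(y)\,z_{i_1}\leq\lambda\Big(\frac14-\frac{15}{32}+\frac18\Big)=-\frac{3\lambda}{32}<0. \]
This contradiction completes the proof.
\end{proof}

\section{The algorithm}
\label{sec:algo}

In this section, all instances satisfy $|E|,|V|\leq M$.
The parameters $\rho$ and~$t$ are as in~\eqref{eq:param}, and we put $\delta:=1/(4\rho t)$.

\subsection{Marks and a potential}

The algorithm records what it has verified by marking coordinates and members.
The marks are \defi{valid} if $\cI-i$ is complete for every marked coordinate~$i$, and $\cI/u$ is complete for every marked member~$u$.
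A minor inherits the marks of the coordinates and members that survive in it.
Inherited marks are valid by Lemma~\ref{lem:minors}~(i), because the operations involved commute.

The \defi{degree} of a member~$u$ is the number of unmarked coordinates in $\supp(u)$.
The \defi{degree} of a coordinate~$i$ is the number of unmarked members~$u$ with $u_i>0$.
Degrees are defined for marked objects as well.
An object of degree $d\geq 1$ has \defi{level} $\lfloor\log d\rfloor$.
We define
\[ \Phi_V:=\sum_{u}M^{\operatorname{level}(u)},\qquad\Phi_E:=\sum_{i}M^{\operatorname{level}(i)},\qquad\Phi:=\Phi_V\Phi_E, \]
where the sums range over the members and the coordinates of positive degree.
The \defi{potential}~$\Phi$ is an integer between $0$ and $M^{2+2\log M}$.
Neither of its factors increases when we add marks, delete members, or pass to a minor.

Suppose that $\Phi>0$.
The \defi{top members} are the members of maximum level, and the \defi{top coordinates} are the coordinates of maximum level.
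The \defi{weight}~$\omega(i)$ of an unmarked coordinate~$i$ is the fraction of top members~$u$ with $u_i>0$.
The weight~$\omega(u)$ of an unmarked member~$u$ is the fraction of top coordinates that lie in $\supp(u)$.

We call a restriction \defi{shrinking} if it removes at least a $\delta/\rho$ fraction of the top members.
We call a contraction \defi{shrinking} if it removes at least a $\delta/\rho$ fraction of the top coordinates.
As $|E|,|V|\leq M$, the top members contribute at least half of~$\Phi_V$, and the top coordinates at least half of~$\Phi_E$.
The potential~$\Phi'$ of a shrinking minor thus satisfies
\begin{equation}
\label{eq:shrink}
\Phi'\leq\Big(1-\frac{\delta}{2\rho}\Big)\Phi.
\end{equation}

\subsection{Finding a spread system}

We say that a coordinate~$i$ and a member~$u$ are \defi{incident} if $u_i>0$.

\begin{lemma}
\label{lem:packing}
Suppose that $\Phi>0$.
In time $\poly(M)$ we can compute a sequence of at most $M$ unmarked coordinates, with repetitions allowed and of total weight at least~1, such that every member is incident with at most $\rho$ terms of the sequence.
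The same holds with the roles of coordinates and members exchanged.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first statement.
Let $a$ be the level of the top members.
We build the sequence greedily.
Let $n_u$ be the number of terms chosen so far that are incident with the member~$u$.
Put $\Psi:=\sum_{u\in V}2^{n_u}$ and $\Psi_i:=\sum_{u:\,u_i>0}2^{n_u}$.
All members have degree less than $2^{a+1}$, and top members have degree at least~$2^a$.
Summing over the unmarked coordinates, we get
\[ \sum_i\Psi_i\leq 2^{a+1}\Psi\qquad\text{and}\qquad\sum_i\omega(i)\geq 2^a. \]
Hence some unmarked~$i$ has $\omega(i)>0$ and $\Psi_i\leq 2\omega(i)\Psi$.
We append it to the sequence, which multiplies $\Psi$ by at most $1+2\omega(i)\leq e^{2\omega(i)}$.

We stop as soon as the total weight is at least~1.
This takes at most $M$ steps, since positive weights are at least~$1/M$.
The total weight is then less than~2, so $2^{n_u}\leq\Psi\leq e^4M\leq 2^\rho$ for every member~$u$.
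\end{proof}

\begin{lemma}
\label{lem:spread}
Suppose that $\Phi>0$ and that all unmarked coordinates and members have weight less than~$\delta$.
Then $t\leq M$, and in time $\poly(M)$ we can compute a spread system for which all minors $\cI-I_k$ and $\cI/S_\ell$ are shrinking.
\end{lemma}

\begin{proof}
Take the two sequences from Lemma~\ref{lem:packing}.
From the sequence of coordinates, cut off $1/(2\delta)=2\rho t$ consecutive blocks, each of weight in $[\delta,2\delta)$.
This is possible because the total weight is at least~1 and every term has weight less than~$\delta$.
In particular $t\leq M$.

Let $\Omega\geq 1$ be the total weight of the sequence of members.
The \defi{cost} of a block is the total weight of those terms of this sequence that are incident with a coordinate of the block.
Every member is incident with at most $\rho$ blocks, so the costs sum to at most~$\rho\Omega$.
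Let $I_1,\ldots,I_t$ be the sets of coordinates in the $t$ cheapest blocks.
Their costs sum to at most~$\Omega/2$.

Delete all terms incident with $I_1\cup\cdots\cup I_t$ from the sequence of members.
The remaining weight is at least $1/2\geq 2\delta t$.
We can thus cut off $t$ blocks of weight in $[\delta,2\delta)$, and we let $S_1,\ldots,S_t$ be their sets of members.
Conditions (s1) and~(s2) follow from Lemma~\ref{lem:packing}, and (s3) holds by the deletion.

Finally, each block has weight at least~$\delta$, and each top object is incident with at most $\rho$ of its terms.
The block is therefore incident with at least a $\delta/\rho$ fraction of the top members or top coordinates, respectively.
These are removed in the corresponding minor.
\end{proof}

\subsection{Testing completeness}

Algorithm~C combines the preceding results.
The values of $\Delta$ and~$M$ stay fixed throughout the recursion.

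\begin{mdframed}
\textbf{Algorithm~C} (Completeness test).
The input is an instance $\cI=(E,C,V)$ with valid marks.
Recursive calls inherit the current marks.
As soon as one of them returns `incomplete', the algorithm returns `incomplete'.
\begin{enumerate}[label={\bfseries C\arabic*.},leftmargin=9mm,itemsep=2pt,topsep=3pt]
\item{} [Clean up] Let $V'$ consist of the members that span extreme rays of~$C$.
If $\cone(V')\neq\cone(V)$, return `incomplete'.
Otherwise set $V\gets V'$.
If $V$ is now empty, return `complete' if $C=\{0\}$, and `incomplete' if not.
\item{} [Base case] If $\Phi=0$, return `complete'.
\item{} [Large weight] If some unmarked coordinate~$i$ has weight at least~$\delta$, then recurse on $\cI-i$, mark~$i$, and go to~C2.
If some unmarked member~$u$ has weight at least~$\delta$, then recurse on $\cI/u$, mark~$u$, and go to~C2.
\item{} [Spread system] Compute a spread system by Lemma~\ref{lem:spread}.
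Recurse on all $\cI-I_k$ and all $\cI/S_\ell$, and return `complete'.
\end{enumerate}
\end{mdframed}

\begin{theorem}
\label{thm:algoC}
Given a rational $\Delta$-admissible instance with $|E|,|V|\leq M$ and no marks, Algorithm~\textup{C} decides whether it is complete.
The running time is $M^{\cO(\Delta^6\log^6 M)}$ times a polynomial in the encoding length of the instance, and the space is polynomial.
\end{theorem}

\begin{proof}
All instances in the recursion are $\Delta$-admissible by Lemma~\ref{lem:minors}~(iii).

Every recursive call is made on a minor that is shrinking with respect to the current marks.
A call with $\Phi=0$ makes no further calls.
By~\eqref{eq:shrink}, the recursion depth is at most
\[ 1+\frac{2\rho}{\delta}\ln\big(M^{2+2\log M}\big)=\cO(\rho^2t\log^2M)=\cO(\Delta^6\log^6M). \]

We prove correctness by induction over the recursion tree.
A complete instance has a member on every extreme ray, so the answers given in step~C1 are correct.
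Replacing $V$ by~$V'$ does not change~$Q$, so it affects neither completeness nor the validity of the marks.
In step~C2, the family~$V$ is nonempty.
If $\Phi_V=0$, then Lemma~\ref{lem:pulling}~(i) applies, and if $\Phi_E=0$, then Lemma~\ref{lem:pulling}~(ii) applies.
Step~C3 marks an object only after its minor has been found complete.
If a minor is incomplete, then so is~$\cI$, by Lemma~\ref{lem:minors}~(i).
The answer `complete' in step~C4 is correct by Theorem~\ref{thm:criterion}.

Each call makes at most $2M$ recursive calls in step~C3, and at most $2t\leq 2M$ in step~C4.
Together with the depth bound, this gives $M^{\cO(\Delta^6\log^6M)}$ calls.
The subspace of every minor is obtained directly from the original~$L$, by setting some coordinates to zero and deleting some others.
Its encoding length is therefore polynomial, independently of the depth.
Step~C1 takes polynomial time by linear algebra and linear programming, and the remaining work per call is polynomial in~$M$.
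Every recursive call deletes a coordinate, so the depth is also at most~$|E|$, and the space is polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove the following version for cones.
Applying it to~$C(P)$ gives Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:cone}
Let $C\seq\R^E$ be a rational slack cone of encoding length~$\sigma$, and let $\Delta$ be a given upper bound on its imbalance.
Then the extreme rays of~$C$ can be listed deterministically such that after $N$ outputs, the next output or termination follows within time $\poly(\sigma)\cdot M^{\cO(\Delta^6\log^6M)}$, where $M:=|E|+N+2$.
The space is polynomial in $\sigma$ and~$N$.
\end{theorem}

\begin{proof}
We may assume that $C\neq\{0\}$.
Using linear programming, we replace $L$ by the span of~$C$, and we keep exactly one defining coordinate for each facet.
As $C$ is pointed, this yields a linearly isomorphic slack cone.
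In it, the support of a vector is the set of facets that do not contain the vector.

For the analysis only, we apply the same operation to a $\Delta$-balanced cone~$\widetilde C$ with the same face lattice.
The result is still $\Delta$-balanced.
The isomorphism of face lattices identifies the coordinates of $C$ and~$\widetilde C$ so that both have the same family of supports.
Every extreme ray of~$\widetilde C$ contains a nonzero $\Delta$-balanced vector.
Hence $\cI=(E,C,V)$ is $\Delta$-admissible for every family~$V$ of generators of extreme rays.

Let $V$ contain one generator of each ray listed so far.
If Algorithm~C reports that $\cI$ is complete, we stop.
Otherwise we start with $J:=\emptyset$ and go through the coordinates $i\in E$, adding $i$ to~$J$ whenever Algorithm~C reports that $\cI-(J\cup\{i\})$ is incomplete.
At the end $\cI-J$ is incomplete, so some unlisted extreme ray has a generator~$v$ that vanishes on~$J$.
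Every coordinate outside $\supp(v)$ was added to~$J$ when it was considered, because $v$ witnessed incompleteness at that moment.
Thus $J=E\setminus\supp(v)$.
By~(F1), the subspace $\{x\in L\mid x_J=0\}$ is the line through~$v$.
We compute its nonnegative generator by Gaussian elimination and output it.
This vector has encoding length $\poly(\sigma)$, and finding it took $|E|+1$ runs of Algorithm~C.
\end{proof}

\section{Applications}
\label{sec:appl}

In each application, the integer~$k\geq 1$ is part of the input, all data are rational, and $N$ is the number of objects listed so far.
We write $T(n):=M^{\cO(k^6\log^6M)}$ for $M:=n+N+2$, and we omit factors that are polynomial in the encoding length.
Each result also holds for all inputs whose cone has the same face lattice as one of the cones considered.

\subsection{Lattice polyhedra}

\begin{corollary}
\label{cor:lattice}
Suppose that $P=\{x\in\R^n_{\geq 0}\mid Ax=b\}$ is nonempty, and that all its vertices and suitably scaled extreme directions lie in $\{0,\ldots,k\}^n$.
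Then these objects can be listed in time~$T(n)$ each.
\end{corollary}

\begin{proof}
The slack cone $\{(x,x_0)\geq 0\mid Ax=bx_0\}$ has the extreme rays $(v,1)$ for the vertices~$v$ and $(r,0)$ for the extreme directions~$r$.
It is $k$-balanced, so Theorem~\ref{thm:cone} applies.
\end{proof}

\subsection{Neighbors on the skeleton}

A vertex of a 0/1-polytope may have few neighbors even though the polytope has exponentially many vertices.
Traversing the whole polytope is then not an efficient way to find them.

\begin{corollary}
\label{cor:neighbors}
Let $v$ be a vertex of an integral polytope $P=\{x\in[0,k]^n\mid Ax=b\}$.
Then the neighbors of~$v$ on the skeleton can be listed in time~$T(n)$ each.
\end{corollary}

\begin{proof}
The cone of feasible directions at~$v$ is given by $Ad=0$, by $d_i\geq 0$ for $v_i=0$, and by $-d_i\geq 0$ for $v_i=k$.
It is pointed, so recording the slacks of these inequalities maps it isomorphically to a slack cone.
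It is generated by the vectors $w-v$ for the vertices~$w$ of~$P$, and their slacks lie in $\{0,\ldots,k\}$.
Theorem~\ref{thm:cone} lists its extreme rays, and a ratio test finds the neighbor on each of them.
\end{proof}

\subsection{Convex hulls}

A polytope is \defi{2-level} if for every facet, all vertices outside the facet have the same slack.

\begin{corollary}
\label{cor:facets}
Let $X$ be a set of $n\geq 2$ points.
Suppose that every facet of $\conv(X)$ has a defining inequality whose slacks on~$X$ lie in $\{0,\ldots,k\}$.
Then the facets can be listed in time~$T(n)$ each.
In particular, the facets of a 2-level polytope can be computed from its vertices in output-quasi-polynomial time.
\end{corollary}

\begin{proof}
Let $L\seq\R^X$ be the space of restrictions of affine functions to~$X$.
The extreme rays of $L\cap\R^X_{\geq 0}$ are spanned by the slack vectors of the facets.
This cone is $k$-balanced, so Theorem~\ref{thm:cone} applies.
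\end{proof}

\subsection{Nonnegative circuits}

A \defi{circuit} of a matrix~$A$ is a nonzero vector of minimal support in its kernel.
The \defi{circuit imbalance} of~$A$ is the largest ratio between the absolute values of two nonzero entries of a circuit~\cite{ENV22}.
By Cramer's rule, it is at most~$k$ if $A$ is integral and all its subdeterminants have absolute value at most~$k$.

\begin{corollary}
\label{cor:circuits}
If $A$ has $n$ columns and circuit imbalance at most~$k$, then its nonnegative circuits can be listed, up to scaling, in time~$T(n)$ each.
\end{corollary}

\begin{proof}
By~(F1), they span the extreme rays of $\ker(A)\cap\R^n_{\geq 0}$.
Scaling each of them so that its smallest nonzero entry is~1 shows that this cone is $k$-balanced.
\end{proof}

\section{Lower bounds for optimization oracles}
\label{sec:oracle}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
In both parts, we construct a polyhedron~$P$ and many strictly larger polyhedra in the same class, called its extensions.
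We show that each oracle answer for~$P$ is also a valid answer for all extensions except at most one.
A correct algorithm running on~$P$ must rule out every extension, so it makes at least as many calls as there are extensions.

For~(i), let $n=2q+1$ with $q\geq 2$, and name the unit vectors $a_1,b_1,\ldots,a_q,b_q,e$.
Let $P$ be the cone generated by the vectors $a_i$, $b_i$ and $a_i+b_i+e$ for $i\in[q]$.
For every set $S\seq[q]$ of even size, define
\[ r_S:=e+\sum_{i\in S}a_i+\sum_{i\notin S}b_i\qquad\text{and}\qquad P_S:=P+\cone(r_S). \]
The vector~$r_S$ does not lie in~$P$, because it uses~$e$ but never both $a_i$ and~$b_i$.
The generators of~$P$ remain extreme in~$P_S$, as none of their supports contains $\supp(r_S)$.
Two distinct even sets $S,S'$ differ in at least two elements, so $r_S+r_{S'}\in P$.

An extreme direction returned for~$P$ is a valid answer for every~$P_S$.
If the oracle returns the vertex~0, then $w$ is nonnegative on~$P$.
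In this case $w\cdot r_S<0$ holds for at most one~$S$, and the answer is valid for all others.
The number of extensions is $2^{q-1}=2^{(n-3)/2}$.

For~(ii), we use the translated alphabet $\{-1,0,1\}$.
Let $G:=\F_2^s\times\F_2^s$, $q:=2^s$ and $n:=q^2$.
For $a\in G$ define
\[ \varphi(a):=\big((-1)^{a\cdot\chi}\big)_{\chi\in G\setminus\{0\}}\in\R^{n-1}. \]
These points are affinely independent, as the Hadamard matrix is nonsingular.
For an affine subspace $S\seq G$, the average $\varphi(S)$ of the points $\varphi(a)$, $a\in S$, has all its entries in $\{-1,0,1\}$.

Let $X\seq\{-1,0,1\}^n$ consist of the points $(\varphi(a),1)$ for $a\in G$, and of the points $(\varphi(\{a,b\}),-1)$ for all pairs $a\neq b$ with the same first component.
Put $P:=\conv(X)$.
We have $|X|=q^2(q+1)/2\leq n^{3/2}$.
For every linear map $B\colon\F_2^s\to\F_2^s$, let $S_B\seq G$ be its graph, and define
\[ x_B:=(\varphi(S_B),0)\qquad\text{and}\qquad P_B:=\conv(X\cup\{x_B\}). \]
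Every vertex of~$P$ lies in one of the two faces where the last coordinate is $\pm1$.
These faces are the same in~$P_B$, so it remains a vertex of~$P_B$.

We claim that $x_B\notin P$.
By affine independence, a convex combination representing~$x_B$ can only use elements and pairs contained in~$S_B$.
No two elements of~$S_B$ have the same first component, so no pair is used.
The last coordinate of the combination is then~1, which proves the claim.

Now let $B\neq B'$, and let $p\geq 1/2$ be the fraction of $\alpha\in\F_2^s$ with $B\alpha\neq B'\alpha$.
Put $\xi:=(\varphi(S_B)+\varphi(S_{B'}))/2$.
Using only points of the first kind, we see that $(\xi,1)\in P$.
Using the pair $\{(\alpha,B\alpha),(\alpha,B'\alpha)\}$ whenever $B\alpha\neq B'\alpha$, we see that $(\xi,1-2p)\in P$.
Hence $(x_B+x_{B'})/2=(\xi,0)\in P$.

For every~$w$, at most one map~$B$ can therefore satisfy $w\cdot x_B<\min_{x\in P}w\cdot x$.
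The answer for~$P$ is valid for all other~$P_B$.
The number of extensions is $2^{s^2}=n^{(\log n)/4}$.
\end{proof}

\begin{remark}
\label{rem:bsv}
Bhargava, Saraf and Volkovich~\cite{BSV20} proved that a subset of $\{0,\ldots,k\}^n$ whose convex hull has $N$ vertices has size at most $N^{\cO(k^2\log n)}$.
Their paper also contains the example of subspace averages in the Hadamard simplex, on which the construction in~(ii) is built.

Let $P$ be a polytope with $N$ vertices, all in $\{0,\ldots,k\}^n$.
Applying their bound to the projections of~$P$ onto its first coordinates shows that only $n\,N^{\cO(k^2\log n)}$ integer prefixes extend to a point of~$P$.
With an optimization oracle, one can test in polynomial time whether a prefix extends and whether a point is a vertex~\cite{GLS88}.
Backtracking over the prefixes thus lists the vertices with $\poly(n,k)\,N^{\cO(k^2\log n)}$ oracle calls.
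This matches Theorem~\ref{thm:oracle}~(ii) up to a constant factor in the exponent.
\end{remark}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=4ex]
\item
Does Theorem~\ref{thm:criterion} hold with $t$ polynomial in $\log\Delta$ and $\log M$?
This would give a quasi-polynomial algorithm for all polyhedra with polynomially bounded integer slacks.
If $t$ can be taken polylogarithmic in~$M$ with no assumption on the slacks, then Algorithm~C solves the general vertex enumeration problem in output-quasi-polynomial time, as the rest of its analysis does not use balancedness.

\item
Is it enough to assume that the \emph{known} rays are balanced?
Our proof also uses that the missing generator~$v$ is balanced.
Removing this assumption would eliminate the promise, and it would give a quasi-polynomial algorithm for recognizing 0/1 slack matrices, a problem studied in~\cite{ACFFHM21}.

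\item
Can the extreme rays of a slack cone generated by 0/1-vectors be listed in output-polynomial time?
By Corollary~\ref{cor:neighbors}, this includes computing the neighbors of a vertex of a 0/1-polytope $\{x\in[0,1]^n\mid Ax=b\}$.
\end{itemize}

\end{document}
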